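\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\title[Groups of measure-preserving homeomorphisms]{Topological types of groups of \\ measure-preserving homeomorphisms of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05, 57N20, 58C35, 54H11}
\keywords{Homeomorphism groups, Measure-preserving homeomorphisms, Oxtoby--Ulam theorem, Deformation retracts, Negligible sets, Transformation groups}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{hypothesis}{Hypothesis (S)}

\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
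\newcommand{\conv}{\operatorname{conv}}
\newcommand{\reg}{\mu\text{-}\mathrm{reg}}

\begin{document}

\begin{abstract}
Suppose $M$ is a compact connected topological manifold of dimension $n \geq 2$ and $\mu$ is a finite nonatomic measure on $M$ which has full support and vanishes on the boundary. We show that the homeomorphism group $\HH(M)$ is homeomorphic to $\HH(M;\mu) \times \ell_2$ by a map which sends each element $h$ of the measure-preserving subgroup $\HH(M;\mu)$ to $(h,0)$. This subgroup is therefore a strong deformation retract of $\HH(M)$, and we also show that the two groups are homeomorphic. For $n \geq 3$ the inclusion was known only to be a weak homotopy equivalence. The same conclusions hold for noncompact manifolds and infinite measures, once the ends are taken into account. They are deduced from a factorization theorem for group actions whose orbit map has a section over a homotopy dense set.
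\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Our aim is to compare, as topological spaces, the group of measure-preserving homeomorphisms of a manifold and the group of all its homeomorphisms. The smooth version of this comparison is well understood. On a closed connected manifold with a volume form $\omega$, Moser's theorem \cite{Mo} splits the group of orientation-preserving diffeomorphisms into the product of the $\omega$-preserving subgroup and a convex set of volume forms \cite{EM}. In particular, the subgroup is a strong deformation retract (SDR). T.~Yagasaki \cite{Ya4} extended this splitting to noncompact manifolds.

For the $C^0$-version, let $M$ be a connected topological $n$-manifold, possibly with boundary, and let $\HH(M)$ be its homeomorphism group with the compact-open topology. We call a Radon measure $\mu$ on $M$ {\em good} if it has no atoms, is positive on nonempty open sets and satisfies $\mu(\partial M) = 0$. There are subgroups
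\[ \HH(M;\mu) \ \subset \ \HH(M;\reg) \ \subset \ \HH(M), \]
consisting of the homeomorphisms which preserve $\mu$ and of those which preserve the class of $\mu$-null sets. The latter are called {\em biregular}.

When $M$ is compact, J.~C.~Oxtoby and S.~M.~Ulam \cite{OU} proved that every good measure of total mass $\mu(M)$ has the form $h_*\mu$. A.~Fathi \cite{Fa} showed that $h$ can be chosen to depend continuously on the measure, as long as the measure has the same null sets as $\mu$. This splits the group $\HH(M;\reg)$, but not the group $\HH(M)$. Fathi went on to prove that $\HH(M;\mu)$ is locally contractible and that its inclusion in $\HH(M)$ is a {\em weak} homotopy equivalence. R.~Berlanga \cite{Be} extended the splitting of the biregular group to noncompact manifolds, and Yagasaki \cite{Ya2, Ya3} studied the noncompact case further.

More is known for $n = 2$. By the work of Fathi for compact surfaces and of Yagasaki \cite{Ya1} for noncompact ones, the identity component of $\HH(M;\mu)$ is an $\ell_2$-manifold and an SDR of the identity component of $\HH(M)$. These results rest on the fact that the latter component is an ANR (\cite{LM} in the compact case). For $n \geq 3$, the question whether $\HH(M)$ is an ANR is the homeomorphism group problem (see \cite{We}), and without this property a weak homotopy equivalence need not have a homotopy inverse. As far as we know, it has remained open for $n \geq 3$ whether the inclusion $\HH(M;\mu) \subset \HH(M)$ is a homotopy equivalence, and whether the two groups have the same topological type. We answer both questions affirmatively, with no assumption on the ANR property.

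To cover noncompact manifolds we need some notation. Let $\EE_M$ be the space of ends of $M$, and let $\EE_M^\mu$ be the set of ends which have a neighborhood of finite $\mu$-measure. The homeomorphisms which preserve $\EE_M^\mu$ form a closed subgroup $\HH(M;\EE_M^\mu)$ of $\HH(M)$ containing $\HH(M;\mu)$. It is all of $\HH(M)$ if $\mu(M) < \infty$ or if $M$ has one end. We write $\HH_\partial(M)$ for the subgroup fixing $\partial M$ pointwise, and a subscript $0$ for the connected component of the identity. A subgroup $G$ of $\HH(M)$ will be called {\em admissible} if it is closed and
\[ \HH_\partial(M)_0 \ \subset \ G \ \subset \ \HH(M;\EE_M^\mu). \]
We put $G(\mu) = G \cap \HH(M;\mu)$. Our main theorem is a $C^0$-counterpart of the smooth splitting.

\begin{theorem}\label{thm_main}
Suppose $M$ is a connected $n$-manifold, $n \geq 2$, $\mu$ is a good Radon measure on $M$ and $G$ is an admissible subgroup of $\HH(M)$.
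\begin{itemize}
\item[{\rm (1)}] There is a homeomorphism $\Phi : G \to G(\mu) \times \ell_2$ such that $\Phi(h) = (h,0)$ for all $h \in G(\mu)$.
\item[{\rm (2)}] $G(\mu)$ is an SDR of $G$.
\item[{\rm (3)}] $G(\mu)$ is homeomorphic to $G$.
\end{itemize}
\end{theorem}

For compact manifolds this shows that the homeomorphism group problem and its measure-preserving version are equivalent.

\begin{corollary}\label{cor_cpt}
Suppose $M$ and $\mu$ are as in Theorem~\ref{thm_main} and $M$ is compact.
\begin{itemize}
\item[{\rm (1)}] $\HH(M;\mu)$ is an SDR of $\HH(M)$ and is homeomorphic to $\HH(M)$.
\item[{\rm (2)}] $\HH(M;\mu)$ is an ANR, is an $\ell_2$-manifold, or has the homotopy type of a CW-complex, if and only if $\HH(M)$ has the respective property.
\end{itemize}
The same holds for the subgroups fixing $\partial M$ pointwise.
\end{corollary}

For noncompact $M$, let $\HH_{\EE}(M)$ denote the group of homeomorphisms which fix every end. On its $\mu$-preserving subgroup, S.~Alpern and V.~S.~Prasad \cite{AP} defined the end charge homomorphism $c^\mu$, which records the mass carried to the ends.

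\begin{corollary}\label{cor_noncpt}
Suppose $M$ and $\mu$ are as in Theorem~\ref{thm_main} and $M$ is noncompact.
\begin{itemize}
\item[{\rm (1)}] $\HH(M;\mu)_0$ is an SDR of $\HH(M)_0$ and is homeomorphic to $\HH(M)_0$.
\item[{\rm (2)}] $\ker c^\mu$ is an SDR of $\HH_{\EE}(M)$.
\item[{\rm (3)}] If $M$ is the interior of a compact manifold, then $\HH(M;\mu)$ is locally contractible.
\end{itemize}
\end{corollary}

As an example, for every $n \geq 2$ the group of volume-preserving homeomorphisms of $\mathbb R^n$ is homeomorphic to $\mathrm{Top}(n) = \HH(\mathbb R^n)$ and is an SDR of it.

A subset $D$ of a space $Y$ is called {\em homotopy dense} (HD) when some homotopy $\varphi_t : Y \to Y$ with $\varphi_0 = \id$ takes its values in $D$ for all $t > 0$. The results on surfaces quoted above go through the homotopy density of the biregular homeomorphisms. This also holds in higher dimensions.

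\begin{theorem}\label{thm_HD}
Under the assumptions of Theorem~\ref{thm_main}, the subgroup $G \cap \HH(M;\reg)$ is HD in $G$.
\end{theorem}

\begin{remark}
(1) The condition on ends is necessary in Theorem~\ref{thm_main}\,(1) and (2), since isotopic homeomorphisms act in the same way on $\EE_M$. The condition $n \geq 2$ is necessary in (3), since $\HH([0,1];\mu)$ has two elements.

(2) The statements concern topological types. We do not claim that $\Phi$ is $G(\mu)$-equivariant.
\end{remark}

Here is the idea of the proof. Let $\sigma$ be the section of Fathi and Berlanga, so that $\sigma(\nu)_*\mu = \nu$. The usual correction of $g \in G$ is $\sigma(g_*\mu)^{-1}g$, and it is undefined when $g_*\mu$ lies outside the domain of $\sigma$. We correct $g$ on both sides instead. The homeomorphism
\[ \sigma(g_*\nu)^{-1} \, g \, \sigma(\nu) \]
preserves $\mu$ whenever $\nu$ and $g_*\nu$ both lie in the domain of $\sigma$, and the auxiliary measure $\nu$ is at our disposal. After $\sigma$ has been extended to a $G_\delta$-set, the pairs $(g,\nu)$ which fail this condition form a countable union of closed sets, each of which can be avoided by moving $\nu$ alone. We show that such a union can be deleted without changing the topological type. All the moves take place in the space of measures, so the local structure of $G$ plays no role.

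Section 2 collects what we need on homotopy dense sets and on $\ell_2$. The deletion theorem is proved in Section 3. Section 4 derives from it a factorization theorem for transformation groups. In Section 5 we apply this to the action on Radon measures and prove the results stated above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Basic facts on homotopy dense sets and Hilbert space}

All spaces are separable and metrizable, and all maps are continuous. A space is {\em Polish} if it has a complete compatible metric. The symbol $\cong$ means ``is homeomorphic to''. A {\em $Z$-set} is a closed set with HD complement.

A metrizable convex subset of a locally convex space is an AR, by Dugundji's theorem. An HD subset of an AR is contractible, and it is an ANR by Hanner's criterion \cite{Ha}, so it is again an AR. We also use three classical theorems.

\begin{theorem}\label{thm_l2} \mbox{}
\begin{itemize}
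\item[{\rm (1)}] {\rm (Anderson--Kadec, see \cite{BP})} Every separable infinite-dimensional Fr\'echet space is homeomorphic to $\ell_2$. In particular, $\ell_2^{\,\mathbb N} \cong \ell_2$.
\item[{\rm (2)}] {\rm (Toru\'nczyk \cite{To})} If $W$ is a Polish AR, then $W \times \ell_2 \cong \ell_2$.
\item[{\rm (3)}] {\rm (Anderson \cite{An1, AM})} Every homeomorphism between two $Z$-sets of $\ell_2$ extends to a homeomorphism of $\ell_2$.
\end{itemize}
\end{theorem}

The next remark allows us to run a homotopy for a short positive time which depends continuously on the point.

\begin{lemma}\label{lem_short}
If $O$ is an open neighborhood of $Y \times \{0\}$ in $Y \times [0,1]$, then there is a map $\tau : Y \to (0,1]$ such that $(y,t) \in O$ whenever $0 \leq t \leq \tau(y)$.
\end{lemma}

\begin{proof}
Use a sum metric on $Y \times [0,1]$, and let $\tau(y)$ be the minimum of $1$ and half the distance from $(y,0)$ to the complement of $O$.
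\end{proof}

Fix a base space $X$. A map between subsets of products $X \times E$ and $X \times E'$ is {\em fiber-preserving} if it leaves the $X$-coordinate unchanged. For $U \subset Y \subset X \times E$ we say that $U$ is {\em fiberwise homotopy dense} (FHD) in $Y$ if there is a fiber-preserving homotopy $\varphi_t : Y \to Y$ with $\varphi_0 = \id$ and $\varphi_t(Y) \subset U$ for $t > 0$. We call $\varphi_t$ an {\em absorbing homotopy} for $U$. The property is invariant under fiber-preserving homeomorphisms and under multiplication of the fiber by another space.

\begin{lemma}\label{lem_FHD}
Suppose $U$ is an open FHD subset of $X \times E$.
\begin{itemize}
\item[{\rm (1)}] If $U'$ is open in $X \times E$, then $U \cap U'$ is FHD in $U'$.
\item[{\rm (2)}] If $W$ is HD in $E$, then $U \cap (X \times W)$ is FHD in $X \times W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi_t$ be an absorbing homotopy for $U$.

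(1) Lemma~\ref{lem_short} gives $\tau : U' \to (0,1]$ with $\varphi_t(y) \in U'$ for $t \leq \tau(y)$. Take the homotopy $(y,t) \mapsto \varphi_{t\tau(y)}(y)$.

(2) Let $\psi_s$ be the product of $\id_X$ and an absorbing homotopy for $W$. Since $U$ is open, Lemma~\ref{lem_short} gives $\tau : (X \times E) \times (0,1] \to (0,1]$ with $\psi_s\varphi_t(y) \in U$ for $s \leq \tau(y,t)$. Put $\chi_0 = \id$ and $\chi_t(y) = \psi_{t\tau(y,t)}\varphi_t(y)$ for $t > 0$. This is continuous at $t = 0$ because $t\tau(y,t) \leq t$. Its restriction to $X \times W$ is the required homotopy.
\end{proof}

\begin{lemma}\label{lem_convex}
Suppose $E$ is a convex subset of $\mathbb R^{\mathbb N}$. Then every dense convex subset $D$ of $E$ is HD in $E$.
\end{lemma}

\begin{proof}
The metric $d(x,x') = \max_k \min\{2^{-k}, |x_k - x'_k|\}$ has convex balls. The open sets $\{(x,t) \mid d(x,a) < t\}$ $(a \in D)$ cover $E \times (0,1]$. Take a locally finite partition of unity $\{\lambda_a\}$ subordinate to this cover, and put $\varphi_t(x) = \sum_a \lambda_a(x,t)\,a \in D$. Then $d(\varphi_t(x),x) < t$, so that $\varphi_0 = \id$ extends $\varphi$ continuously.
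\end{proof}

We close the section with a variant, for complete metric spaces, of M.~Brown's approximation theorem for inverse limits \cite{Br}. A {\em thread} of an inverse sequence is a point of its limit.

\begin{lemma}\label{lem_limit}
Suppose $(P_i,d_i)$ $(i \geq 0)$ are complete metric spaces and $p_i, q_i : P_{i+1} \to P_i$ are $1$-Lipschitz maps with $d_i(p_i(z),q_i(z)) \leq 2^{-i}$ for all $z$. Then there is a homeomorphism
\[ \varprojlim (P_i,q_i) \longrightarrow \varprojlim (P_i,p_i) \]
which fixes every sequence that is a thread of both inverse sequences.
\end{lemma}

\begin{proof}
Let $x = (x_i)$ be a $q$-thread and fix $m$. The points $p_m \cdots p_{i-1}(x_i)$ $(i \geq m)$ form a Cauchy sequence starting at $x_m$, because the terms of index $i$ and $i+1$ are at distance at most $d_i(q_i(x_{i+1}),p_i(x_{i+1})) \leq 2^{-i}$. Let $y_m$ be the limit. The convergence is uniform in $x$, so $y = (y_m)$ is a $p$-thread which depends continuously on $x$. Moreover $d_m(x_m,y_m) \leq 2^{1-m}$. Exchanging $p$ and $q$, we get a map in the opposite direction.

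For two threads $x,x'$ of the same inverse sequence, the numbers $d_m(x_m,x'_m)$ are nondecreasing in $m$. If they tend to $0$, then $x = x'$. This shows that the two maps are inverse to each other and that they fix the common threads.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Negligible subsets of trivial $\ell_2$-bundles}

R.~D.~Anderson \cite{An2} showed that a countable union of $Z$-sets can be deleted from an $\ell_2$-manifold without changing its topological type. Fibered forms of $Z$-set theory have been developed in \cite{Wo, Sa, TW}. We need a relative statement over a base which need not be an ANR, and we prove it directly. The proof is short because extra factors $\ell_2$ are allowed.

In this section $X$ is a Polish space, $L$ is a separable infinite-dimensional Hilbert space and $Y = X \times L$. The words ``fiber-preserving'' and ``FHD'' always refer to the base $X$. For $y = (x,v) \in Y$ and $w \in L$ we write $y + w = (x,v+w)$.

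\subsection{Deleting a closed set} \mbox{}

In the two lemmas of this subsection the following data are given:
\begin{itemize}
\item a closed set $A \subset Y$ whose complement is FHD,
\item an open neighborhood $N$ of $A$,
\item a continuous pseudometric $d$ on $Y$ and a number $\e > 0$.
\end{itemize}
The letter $p$ denotes the projection of a product onto its factor $Y$. The first lemma uses a shear in the manner of V.~Klee \cite{Kl}.

\begin{lemma}\label{lem_push}
There is a fiber-preserving homeomorphism $\theta$ of $Y \times L$ such that
\begin{itemize}
\item[{\rm (a)}] $\theta = \id$ outside $N \times L$,
\item[{\rm (b)}] $d(p\theta(z),p(z)) \leq \e$ for all $z$,
\item[{\rm (c)}] $\theta(A \times L) \subset \{(y,w) \mid \|w\| > 1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose open sets with $A \subset N_1 \subset \cl N_1 \subset N_2 \subset \cl N_2 \subset N$. Let $\mathcal U$ be an open cover of $Y$ by sets of $d$-diameter less than $\e$, each of which lies in $N_2$ or misses $N_1$. There is a map $r : Y \to (0,1]$ such that each set
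\[ K(y) = \{y + w \mid \|w\| \leq r(y)\} \]
lies in a member of $\mathcal U$. Indeed, for a sum metric on $X \times L$, let $2r(y)$ be the supremum of the radii $t \leq 1$ for which the open $t$-ball about $y$ lies in a member of $\mathcal U$.

Write an absorbing homotopy for $Y \setminus A$ in the form $y \mapsto y + u_t(y)$. By Lemma~\ref{lem_short} there is $\tau : Y \to (0,1]$ with $\|u_t(y)\| < r(y)/2$ for $t \leq \tau(y)$. Take a map $\alpha : Y \to [0,1]$ which is positive exactly on $N_1$, and put $u(y) = u_{\alpha(y)\tau(y)}(y)$. Then
\[ \|u(y)\| \leq r(y)/2 \ \text{ and } \ y + u(y) \notin A \quad (y \in Y), \qquad u = 0 \ \text{ outside } N_1. \]

(2) For $s \in Y$ define $\beta_s : L \to L$ by
\[ \beta_s(w) = w - \max\{0,\, 1 - \|w\|/r(s)\}\, u(s). \]
The subtracted term is $\frac12$-Lipschitz in $w$, so $\beta_s$ is a bijection, and
\[ \|\beta_s^{-1}(w) - w'\| \leq 2\,\|w - \beta_s(w')\| \qquad (w,w' \in L). \]
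Hence $\beta_s^{-1}(w)$ is continuous in $(s,w)$. Since $\beta_s(w) = w$ for $\|w\| \geq r(s)$, the map $\beta_s$ preserves the open ball of radius $r(s)$.

Let $\psi$ be the fiber-preserving homeomorphism of $Y \times L$ which, in the coordinates $(s,w) = (y+w,w)$, is given by $(s,w) \mapsto (s,\beta_s(w))$. Explicitly,
\[ \psi(y,w) = \big(y + w - \beta_{y+w}(w),\ \beta_{y+w}(w)\big). \]
Suppose $\psi$ moves $(y,w)$, and let $s = y + w$. Then $s \in N_1$, and both $y$ and $p\psi(y,w)$ lie in $K(s)$. The set $K(s)$ is contained in $N_2$ and has $d$-diameter less than $\e$. Thus $\psi$ and $\psi^{-1}$ are the identity outside $N_2 \times L$ and satisfy (b).

(3) We have $\psi(y,0) = (y + u(y), -u(y)) \notin A \times L$. Therefore the closed set $F = \psi^{-1}(A \times L) \subset N_2 \times L$ misses $Y \times \{0\}$. Let $\delta(y) > 0$ be the minimum of $1$ and the distance from $(y,0)$ to $F$ in a sum metric. Then $\|w\| \geq \delta(y)$ for $(y,w) \in F$. Choose $\chi : Y \to [0,1]$ with $\chi = 1$ on $N_2$ and $\chi = 0$ outside $N$, and put
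\[ \Lambda(y,w) = \big(y,\ (1 + \chi(y)/\delta(y))\, w\big). \]
The homeomorphism $\theta = \Lambda\psi^{-1}$ has the properties (a)--(c).
\end{proof}

By repeating this push in new coordinates, we send $A \times \ell_2$ out of the space.

\begin{lemma}\label{lem_delete}
There is a fiber-preserving homeomorphism $\Theta : (Y \setminus A) \times \ell_2 \to Y \times \ell_2$ which is the identity on $(Y \setminus N) \times \ell_2$ and satisfies $d(p\Theta(z),p(z)) \leq \e$ for all $z$.
\end{lemma}

\begin{proof}
(1) Choose open sets $N = O_0 \supset O_1 \supset \cdots \supset A$ with $\bigcap_j \cl O_j = A$. Put $Y_j = Y \times L^j = X \times L^{j+1}$, with points $(y,w_1,\dots,w_j)$. We construct fiber-preserving homeomorphisms $\Theta_j$ of $Y_j$ and open neighborhoods $N_j$ of $A_j = \Theta_j(A \times L^j)$ in $Y_j$, beginning with $\Theta_0 = \id$ and $N_0 = O_0$.

Suppose $\Theta_j$ and $N_j$ are given. The set $A_j$ is closed and has FHD complement in $Y_j$. Apply Lemma~\ref{lem_push} with the Hilbert space $L^{j+1}$ in place of $L$, and identify the additional factor $L^{j+1}$ with $L$ by a linear isometry. We obtain a fiber-preserving homeomorphism $\theta_{j+1}$ of $Y_{j+1} = Y_j \times L$ which is the identity outside $N_j \times L$, moves the $Y$-coordinate by at most $2^{-j-1}\e$ with respect to $d$, and maps $A_j \times L$ into $\{\|w_{j+1}\| > 1\}$. Set
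\begin{align*}
\Theta_{j+1} &= \theta_{j+1}(\Theta_j \times \id_L), \\
N_{j+1} &= \Theta_{j+1}(O_{j+1} \times L^{j+1}) \cap \{\|w_{j+1}\| > 1\}.
\end{align*}

(2) Regard $\ell_2$ as the Hilbert sum of countably many copies of $L$. Extend $\theta_j$ and $\Theta_j$ to $Y \times \ell_2$ by leaving the coordinates $w_i$ $(i > j)$ unchanged. The definition of $N_j$ gives the following two properties.
\begin{itemize}
\item[(i)] If $y \notin O_j$, then $\Theta_i(y,w) = \Theta_j(y,w)$ for all $i \geq j$.
\item[(ii)] For $j \geq 1$, the map $\theta_{j+1}$ fixes each point with $\|w_j\| \leq 1$.
\end{itemize}
The open sets $(Y \setminus \cl O_j) \times \ell_2$ increase to $(Y \setminus A) \times \ell_2$. By (i) we may define $\Theta$ to be $\Theta_j$ on the $j$-th of them. Then $\Theta$ is a fiber-preserving open embedding. It is the identity on $(Y \setminus N) \times \ell_2$ and satisfies the required estimate.

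(3) To prove that $\Theta$ is onto, take $z' = (y',w') \in Y \times \ell_2$. There is $j \geq 1$ with $\|w'_i\| \leq 1$ for all $i \geq j$. Put $z = \Theta_j^{-1}(z')$. Since $\Theta_j(A \times \ell_2) \subset \{\|w_j\| > 1\}$, we have $z \notin A \times \ell_2$. By (ii), $\Theta_i(z) = z'$ for all $i \geq j$. Hence $\Theta(z) = z'$.
\end{proof}

\subsection{Deleting countably many closed sets} \mbox{}

\begin{theorem}\label{thm_delete}
Suppose $U_1 \supset U_2 \supset \cdots$ are open FHD subsets of $Y$, $Z = \bigcap_i U_i$, and $C \subset Z$ is closed in $Y$. Then there is a homeomorphism $Z \times \ell_2 \to Y \times \ell_2$ which is the identity on $C \times \ell_2$.
\end{theorem}

\begin{proof}
Put $U_0 = Y$ and
\[ P_i = Y \times \ell_2^{\,i}, \qquad S_i = U_i \times \ell_2^{\,i}, \qquad C_i = C \times \ell_2^{\,i} \qquad (i \geq 0). \]
Let $p_i : P_{i+1} \to P_i$ be the projection. We construct complete compatible metrics $d_i$ on $P_i$, fiber-preserving homeomorphisms $h_i : S_i \to P_i$ and maps $q_i : P_{i+1} \to P_i$ such that
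\begin{itemize}
\item[(i)] $h_i = \id$ on $C_i$, and $q_i h_{i+1} = h_i p_i$ on $S_{i+1}$,
\item[(ii)] $(P_i,d_i)$, $p_i$ and $q_i$ satisfy the assumptions of Lemma~\ref{lem_limit}.
\end{itemize}

Start with $h_0 = \id$ and any complete compatible metric $d_0$. Given $h_i$ and $d_i$, consider
\[ A_i = h_i\big((U_i \setminus U_{i+1}) \times \ell_2^{\,i}\big). \]
This set is closed in $P_i = X \times (L \times \ell_2^{\,i})$ and misses the closed set $C_i$. Its complement is FHD, because $U_{i+1}$ is FHD in $U_i$ by Lemma~\ref{lem_FHD}\,(1) and $h_i$ is fiber-preserving. Lemma~\ref{lem_delete}, with $N = P_i \setminus C_i$, yields a fiber-preserving homeomorphism
\[ \Theta : (P_i \setminus A_i) \times \ell_2 \to P_{i+1} \]
which is the identity on $C_{i+1}$ and satisfies $d_i(p_i\Theta(z),p_i(z)) \leq 2^{-i}$. Define
\[ h_{i+1} = \Theta \circ (h_i \times \id)|_{S_{i+1}}, \qquad q_i = p_i\Theta^{-1}. \]
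Take any complete compatible metric $d'$ on $P_{i+1}$ and put
\[ d_{i+1}(z,z') = d'(z,z') + d_i(p_i(z),p_i(z')) + d_i(q_i(z),q_i(z')). \]
This metric is again complete and compatible, and (i) and (ii) hold.

The maps $h_i$ and Lemma~\ref{lem_limit} now give homeomorphisms
\[ Z \times \ell_2^{\,\mathbb N} = \varprojlim (S_i,p_i) \ \cong \ \varprojlim (P_i,q_i) \ \cong \ \varprojlim (P_i,p_i) = Y \times \ell_2^{\,\mathbb N}. \]
By (i), the first one fixes each thread which comes from $C \times \ell_2^{\,\mathbb N}$. Such a sequence is thus a thread for both $p$ and $q$, and the second one fixes it as well. Finally $\ell_2^{\,\mathbb N} \cong \ell_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Transformation groups with a partial section}

\subsection{The factorization theorem} \mbox{}

Suppose a Polish group $G$ acts continuously on a space $E$. Fix $x_0 \in E$ and let $H$ be its stabilizer. For $D \subset E$ we write
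\[ G[D] = \{g \in G \mid gx_0 \in D\}. \]
The action is not assumed to be transitive. We impose the following conditions instead.

\begin{hypothesis} \mbox{}
\begin{itemize}
\item[(S-1)] $E$ is a Polish AR and $\{x_0\}$ is a $Z$-set in $E$.
\item[(S-2)] There are an HD subset $D$ of $E$ containing $x_0$ and a map $\sigma : D \to G$ with $\sigma(x)x_0 = x$ for all $x \in D$.
\item[(S-3)] Some subgroup of $H$ is isomorphic, as a topological group, to a separable infinite-dimensional Banach space $V$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{thm_group}
Suppose Hypothesis {\rm (S)} holds.
\begin{itemize}
\item[{\rm (1)}] There is a homeomorphism $G \to H \times \ell_2$ which sends each $h \in H$ to $(h,0)$.
\item[{\rm (2)}] $H \cong G$.
\item[{\rm (3)}] $G[D]$ is HD in $G$.
\end{itemize}
\end{theorem}

Hypothesis (S) is in force for the rest of the section.

\subsection{Stability of the pair $(G,H)$} \mbox{}

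For full homeomorphism groups, the absorption of a factor $\ell_2$ is due to R.~Geoghegan \cite{Ge} and J.~Keesling \cite{Kee}. We need it for a pair of groups. It follows from E.~Michael's theorem on sections over the cosets of a Banach subgroup \cite{Mi}, and we include the argument.

\begin{lemma}\label{lem_stable}
There is a homeomorphism $\kappa : G \to G \times \ell_2$ with $\kappa(H) = H \times \ell_2$.
\end{lemma}

\begin{proof}
Let $j : V \to H$ be the embedding in (S-3), and write $g + v$ for $g\,j(v)$. The subgroup $j(V)$ is Polish, hence closed in $G$. So the coset space $G/j(V)$ is metrizable, and the quotient map $\pi$ is open.

By a {\em slice} we mean a family of nonempty convex sets $F(g) \subset V$ $(g \in G)$ whose graph $\{(g,v) \mid v \in F(g)\}$ is open and which satisfies $F(g+w) = F(g) - w$. The constant family $V$ is a slice.

(1) We claim that for each slice $F$ and each $\e > 0$ there is a slice $F'$ with $F'(g) \subset F(g)$ and $\operatorname{diam} F'(g) \leq \e$ for all $g$.

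The set $S = \{g \mid 0 \in F(g)\}$ is open and meets every coset. Choose an open neighborhood $O$ of the unit such that $j(v) \in O^{-1}O$ implies $\|v\| < \e$. For $a \in S$ put
\[ S_a = S \cap aO, \qquad S_a(g) = \{v \in V \mid g + v \in S_a\}. \]
Then $S_a(g) \subset F(g)$ and $\operatorname{diam} S_a(g) \leq \e$, and $S_a(g) \neq \emptyset$ exactly when $\pi(g) \in \pi(S_a)$. Take a partition of unity $\{\lambda_a\}$ on $G/j(V)$ with locally finite closed supports, $\operatorname{supp}\lambda_a \subset \pi(S_a)$. Let $I(g)$ be the finite set of those $a$ with $\pi(g) \in \operatorname{supp}\lambda_a$, and define
\[ F'(g) = \sum_{a \in I(g)} \lambda_a(\pi(g)) \conv S_a(g). \]
Only the openness of the graph needs proof. Let $v = \sum_{a \in I(g)} \lambda_a(\pi(g))\,v_a$ with $v_a \in \conv S_a(g)$. Since the sets $S_a$ are open, there is $\delta > 0$ such that for all $g'$ near $g$ we have
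\[ v_a + w \in \conv S_a(g') \qquad (a \in I(g), \ \|w\| < \delta). \]
For $g'$ near $g$ we also have $I(g') \subset I(g)$, and the point $\sum_{a \in I(g)} \lambda_a(\pi(g'))\,v_a$ is within $\delta/2$ of $v$. Hence $F'(g')$ contains the open $\delta/2$-ball about $v$. This proves the claim.

(2) By (1) there are slices $F_1 \supset F_2 \supset \cdots$ with $\operatorname{diam} F_k(g) \leq 1/k$. Let $f(g)$ be the unique point of $\bigcap_k \cl F_k(g)$. For $g'$ near $g$ the sets $F_k(g)$ and $F_k(g')$ intersect, so that $\|f(g) - f(g')\| \leq 2/k$. Thus $f : G \to V$ is continuous, and $f(g+w) = f(g) - w$.

Put $R = f^{-1}(0)$. The map $R \times V \to G$, $(g,v) \mapsto g + v$, is a homeomorphism with inverse $g \mapsto (g + f(g), -f(g))$. It carries $(R \cap H) \times V$ onto $H$. The lemma follows, since $V \cong V \times \ell_2$ by Theorem~\ref{thm_l2}\,(1).
\end{proof}

\subsection{Two-sided correction} \mbox{}

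We have $\sigma(x_0) \in H$. Replacing $\sigma(x)$ by $\sigma(x)\sigma(x_0)^{-1}$, we assume that $\sigma(x_0)$ is the unit. Since $G$ is Polish, Kuratowski's theorem \cite[Theorem 3.8]{Kec} extends $\sigma$ continuously to a $G_\delta$-subset $W \supset D$ of $E$. The identity $\sigma(x)x_0 = x$ holds on all of $W$, because $D$ is dense. The set $W$ is HD in $E$, so it is a Polish AR, and Theorem~\ref{thm_l2}\,(2) gives
\begin{equation}\label{eq_W}
W \times \ell_2 \cong \ell_2.
\end{equation}
Over $W$ the orbit map is trivial. That is, the map
\begin{equation}\label{eq_triv}
G[W] \longrightarrow H \times W, \qquad g \longmapsto \big(\sigma(gx_0)^{-1}g,\ gx_0\big),
\end{equation}
is a homeomorphism with inverse $(h,x) \mapsto \sigma(x)h$. It sends $h \in H$ to $(h,x_0)$.

Write $W = \bigcap_{i \geq 1} O_i$ with open sets $O_1 \supset O_2 \supset \cdots$ of $E$. We regard $G \times W$ as a product over the base $G$ and put
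\begin{align*}
U_i &= \{(g,x) \in G \times W \mid gx \in O_i\}, \\
Z &= \textstyle\bigcap_i U_i = \{(g,x) \in G \times W \mid gx \in W\}.
\end{align*}

\begin{lemma}\label{lem_U}
Each $U_i$ is open and FHD in $G \times W$.
\end{lemma}

\begin{proof}
Let $\varphi_t : E \to E$ be an absorbing homotopy for $D$. The set $\{(g,x) \in G \times E \mid gx \in O_i\}$ is open in $G \times E$, and
\[ (g,x) \longmapsto \big(g,\ g^{-1}\varphi_t(gx)\big) \]
is a fiber-preserving absorbing homotopy for it. Now apply Lemma~\ref{lem_FHD}\,(2).
\end{proof}

\begin{proposition}\label{prop_key}
There is a homeomorphism $G \times \ell_2 \to G[W] \times \ell_2$ which is the identity on $H \times \ell_2$.
\end{proposition}

\begin{proof}
The set $C = \{(g,x) \in G \times W \mid gx = x_0\}$ is closed in $G \times W$ and lies in $Z$. By \eqref{eq_W} and Lemma~\ref{lem_U}, Theorem~\ref{thm_delete} applies to $Y = G \times (W \times \ell_2)$, the open sets $U_i \times \ell_2$ and the closed set $C \times \ell_2$. It yields a homeomorphism
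\[ \Psi : Z \times \ell_2^{\,2} \longrightarrow G \times W \times \ell_2^{\,2} \]
which is the identity on $C \times \ell_2^{\,2}$.

Consider the homeomorphism $T(g,x) = (g\sigma(x),x)$ of $G \times W$. From $g\sigma(x)x_0 = gx$ we get
\[ T(Z) = G[W] \times W, \qquad T(C) = H \times W. \]
Put $F = W \times \ell_2^{\,2}$. Conjugating $\Psi$ by $T \times \id$, we obtain a homeomorphism $G[W] \times F \to G \times F$ which is the identity on $H \times F$. By \eqref{eq_W}, $F \cong \ell_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_group}]
(1) Compose the homeomorphisms
\[ G \xrightarrow{\ \kappa\ } G \times \ell_2 \longrightarrow G[W] \times \ell_2 \longrightarrow (H \times \ell_2) \times W \xrightarrow{\ \kappa^{-1} \times \id\ } H \times W, \]
where the second is that of Proposition~\ref{prop_key} and the third comes from \eqref{eq_triv}. An element $h \in H$ is sent successively to $\kappa(h)$, $\kappa(h)$, $(\kappa(h),x_0)$ and $(h,x_0)$.

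It remains to replace $(W,x_0)$ by $(\ell_2,0)$. By (S-1) and Lemma~\ref{lem_FHD}\,(2), with a point as base, $\{x_0\}$ is a $Z$-set in $W$. So $\ell_2 \times \{x_0\}$ is a $Z$-set in $\ell_2 \times W \cong \ell_2$. The set $\ell_2 \times \{0\}$ is a $Z$-set in $\ell_2 \times \ell_2$, since points are $Z$-sets in $\ell_2$. By Theorem~\ref{thm_l2}\,(3) there is a homeomorphism $\eta : \ell_2 \times W \to \ell_2 \times \ell_2$ with $\eta(v,x_0) = (v,0)$. The composition
\[ H \times W \xrightarrow{\ \kappa \times \id\ } H \times \ell_2 \times W \xrightarrow{\ \id \times \eta\ } H \times \ell_2 \times \ell_2 \xrightarrow{\ \kappa^{-1} \times \id\ } H \times \ell_2 \]
sends $(h,x_0)$ to $(h,0)$.

(2) By (1) and Lemma~\ref{lem_stable}, $G \cong H \times \ell_2 \cong H$.

(3) Let $d$ be a complete compatible metric on $W$, and put $B = G \times (0,1]$. Starting from the constant map $\xi_0 = x_0$ and the function $\e_0(g,t) = t$, we construct maps $\xi_i : B \to W$ and $\e_i : B \to (0,1]$ such that for $i \geq 1$
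\begin{itemize}
\item[(i)] $d(\xi_i,\xi_{i-1}) \leq \e_{i-1}/2$ and $\e_i \leq \e_{i-1}/2$ at each point of $B$,
\item[(ii)] $(g,x) \in U_i$ whenever $x \in W$ and $d(x,\xi_i(g,t)) \leq \e_i(g,t)$.
\end{itemize}
To obtain $\xi_i$, apply an absorbing homotopy for $U_i$ to $(g,\xi_{i-1}(g,t))$ for a sufficiently short positive time, chosen by Lemma~\ref{lem_short}. Then let $\e_i(g,t)$ be the minimum of $\e_{i-1}(g,t)/2$ and half the distance from $(g,\xi_i(g,t))$ to $(G \times W) \setminus U_i$, measured in the sum of $d$ and a metric of $G$.

By (i), the maps $\xi_i$ converge uniformly to a map $\xi : B \to W$ with $d(\xi,\xi_i) \leq \e_i$ for all $i \geq 0$. Hence $(g,\xi(g,t)) \in Z$ and $d(\xi(g,t),x_0) \leq t$. The formulas
\[ f_0(g) = g, \qquad f_t(g) = g\,\sigma(\xi(g,t)) \quad (t > 0) \]
therefore define an absorbing homotopy for $G[W]$ in $G$.

The set $D$ is HD in $W$, so \eqref{eq_triv} provides an absorbing homotopy $k_s$ for $G[D]$ in $G[W]$. By Lemma~\ref{lem_short} there is $\tau : B \to (0,1]$ such that $k_{\tau(g,t)}f_t(g)$ is within $t$ of $f_t(g)$ in a fixed metric of $G$. The map $(g,t) \mapsto k_{\tau(g,t)}f_t(g)$, extended by the identity at $t = 0$, is an absorbing homotopy for $G[D]$ in $G$.
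\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Groups of measure-preserving homeomorphisms of $n$-manifolds}

Throughout this section $M$, $\mu$ and $G$ are as in Theorem~\ref{thm_main}.

\subsection{Spaces of Radon measures and the section theorem} \mbox{}

For a locally compact space $Y$, let $\MM(Y)$ be the set of Radon measures on $Y$. Its weak topology is the coarsest one for which $\nu \mapsto \int f\,d\nu$ is continuous for every compactly supported continuous function $f$. The space $\MM(Y)$ is Polish, the finitely supported measures are dense in it, and a suitable countable family of functions $f$ embeds it affinely in $\mathbb R^{\mathbb N}$ (see \cite[\S\S 30--31]{Ba}).

The following facts on ends can be found in \cite{Be} and \cite[Section 2]{Ya2}. The end compactification $\overline M = M \cup \EE_M$ is a compact metrizable space, $\EE_M$ is compact and totally disconnected, and $\EE_M^\mu$ is open in $\EE_M$. The group $\HH(M)$ is Polish, and extension to the ends is a continuous homomorphism $\HH(M) \to \HH(\overline M)$.

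Put
\[ M^\mu = M \cup \EE_M^\mu \subset \overline M. \]
This is a locally compact space. Giving the ends measure zero, we regard $\mu$ as a Radon measure on $M^\mu$. It is positive on nonempty open sets, and $M^\mu$ is compact exactly when $\mu(M) < \infty$. The group $G$ acts continuously on $M^\mu$, and hence on $\MM(M^\mu)$ by push-forward.

Let $\MM(M;\reg)$ be the set of good Radon measures $\nu$ on $M$ such that
\[ \nu \text{ and } \mu \text{ have the same null sets}, \qquad \nu(M) = \mu(M), \qquad \EE_M^\nu = \EE_M^\mu. \]
We topologize it as a subset of $\MM(M^\mu)$. This is the finite-end weak topology of \cite{Be}; for compact $M$ it is the ordinary weak topology.

\begin{theorem}\label{thm_section} \mbox{}
\begin{itemize}
\item[{\rm (1)}] {\rm (\cite{OU})} Two good measures of equal total mass on a closed $n$-ball differ by a homeomorphism of the ball.
\item[{\rm (2)}] {\rm (\cite[Theorem 3.3]{Fa}, \cite[Theorem 4.1]{Be}; see also \cite[Theorem 4.2]{Ya1})} There is a map $\sigma : \MM(M;\reg) \to \HH_\partial(M)_0$ such that $\sigma(\nu)_*\mu = \nu$ for all $\nu$.
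\end{itemize}
\end{theorem}

\subsection{Verification of Hypothesis (S)} \mbox{}

Define
\[ E = \begin{cases}
\{\nu \in \MM(M^\mu) \mid \nu(M^\mu) = \mu(M)\} & \text{if } \mu(M) < \infty, \\
\MM(M^\mu) & \text{if } \mu(M) = \infty.
\end{cases} \]
In both cases $E$ is a closed, convex, $G$-invariant subset of $\MM(M^\mu)$. The group $G$ is Polish, and the stabilizer of the point $x_0 = \mu$ is $G(\mu)$. Let $D$ be the set of those $\nu \in E$ which have the same null sets as $\mu$ and agree with $\mu$ outside some compact subset of $M^\mu$.

\begin{lemma}\label{lem_S12}
The action of $G$ on $(E,\mu)$ satisfies {\rm (S-1)}, and it satisfies {\rm (S-2)} with this set $D$.
\end{lemma}

\begin{proof}
(1) The space $E$ is Polish and convex, so it is a Polish AR. Choose a nonzero measure $\nu_0 \in E$ concentrated at a single point. For $t > 0$ the measure $(1-t)\nu + t\nu_0$ has an atom and thus differs from $\mu$. Hence $\{\mu\}$ is a $Z$-set in $E$.

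(2) The set $D$ is convex and contains $\mu$. We show that it is dense in $E$. It is enough to approximate a finitely supported measure $\nu = \sum_k c_k\delta_{a_k} \in E$ with respect to finitely many test functions. Let $K \subset M^\mu$ be a compact set containing their supports, with $K = M^\mu$ if $\mu(M) < \infty$. For relatively compact open neighborhoods $V_k$ of $a_k$ in $M^\mu$ and for $0 < t < 1$, the measure
\[ (1-t)\sum_k \frac{c_k}{\mu(V_k)}\,\mu|_{V_k} \ + \ t\,\mu|_K \ + \ \mu|_{M^\mu \setminus K} \]
belongs to $D$. Its integrals against the test functions tend to those of $\nu$ as $t \to 0$ and the $V_k$ shrink to the points $a_k$. So $D$ is dense, and it is HD by Lemma~\ref{lem_convex}.

(3) We check that $D \subset \MM(M;\reg)$. A measure $\nu \in D$ has the same null sets as $\mu$, so it is carried by $M$ and is good. We have $\nu(M) = \mu(M)$: this is part of the definition of $E$ if $\mu(M) < \infty$, and otherwise $\nu$ agrees with $\mu$ on a set of infinite measure. Since $\nu$ is a Radon measure on $M^\mu$, every end in $\EE_M^\mu$ is $\nu$-finite. An end outside $\EE_M^\mu$ has a neighborhood in $\overline M$ which misses any given compact subset of $M^\mu$. Thus $\nu = \mu$ near such an end, and it is $\nu$-infinite.

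Since $\HH_\partial(M)_0 \subset G$, the map in Theorem~\ref{thm_section}\,(2) restricts to the map required in (S-2).
\end{proof}

\begin{lemma}\label{lem_S3}
The group $G(\mu)$ satisfies {\rm (S-3)}.
\end{lemma}

\begin{proof}
Among the concentric closed balls in a chart of $M \setminus \partial M$, all but countably many have a $\mu$-null boundary. Choose one such ball. By Theorem~\ref{thm_section}\,(1) we can identify it with the unit ball $\mathbb B \subset \mathbb C \times \mathbb R^{n-2}$ in such a way that $\mu|_{\mathbb B}$ is a multiple of Lebesgue measure. Let
\[ V = \{f \in C([0,1],\mathbb R) \mid f = 0 \text{ on } [0,1/2] \cup \{1\}\}, \]
with the supremum norm. For $f \in V$ define the twist
\[ j(f)(z,y) = \big(e^{\sqrt{-1}\,f(|(z,y)|)}z,\ y\big) \qquad ((z,y) \in \mathbb B), \]
and extend it by the identity to $M$. It rotates each sphere about the origin, so it preserves $\mu$. The map $j$ is a continuous homomorphism. Its image is connected, so it lies in $\HH_\partial(M)_0$ and hence in $G(\mu)$.

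Suppose $j(f_k) \to \id$. Evaluating at the points $(r,0)$ with $1/2 \leq r \leq 1$, we see that $e^{\sqrt{-1}\,f_k} \to 1$ uniformly. Since $f_k$ is continuous and $f_k(1) = 0$, this forces $\|f_k\| \to 0$. Therefore $j$ is a topological embedding.
\end{proof}

\subsection{Proofs of the main results} \mbox{}

\begin{proof}[\bf Proof of Theorems~\ref{thm_main} and \ref{thm_HD}]
By Lemmas~\ref{lem_S12} and \ref{lem_S3}, Theorem~\ref{thm_group} applies with $H = G(\mu)$. Its assertions (1) and (2) are the assertions (1) and (3) of Theorem~\ref{thm_main}. Conjugating the homotopy $(h,v) \mapsto (h,(1-t)v)$ by $\Phi$, we obtain a strong deformation retraction of $G$ onto $G(\mu)$.

Every element of $G[D]$ is biregular. So Theorem~\ref{thm_HD} follows from Theorem~\ref{thm_group}\,(3).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_cpt}]
A compact manifold has no ends, so $\HH(M)$ and $\HH_\partial(M)$ are admissible. Theorem~\ref{thm_main} gives (1). The properties in (2) are topological invariants.
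\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_noncpt}]
(1) The closed subgroup $G = \HH(M)_0$ fixes each end, because $\EE_M$ is totally disconnected. Hence it is admissible. By Theorem~\ref{thm_main} the group $G(\mu)$ is connected, so it equals $\HH(M;\mu)_0$, and the assertion follows.

(2) The group $G = \HH_{\EE}(M)$ is admissible, so $G(\mu)$ is an SDR of $G$. By \cite[Corollary 1.1]{Ya2}, $\ker c^\mu$ is an SDR of $G(\mu)$. Concatenate the two deformations.

(3) In this case $\HH(M)$ is locally contractible, by a theorem of A.~V.~\v{C}ernavski\u{\i} \cite{Ce}. Since $M$ has finitely many ends, $G = \HH(M;\EE_M^\mu)$ is open in $\HH(M)$, and so it is locally contractible too. By Theorem~\ref{thm_main}\,(3), $\HH(M;\mu) = G(\mu)$ is homeomorphic to $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AP}
S.~Alpern and V.~S.~Prasad, Typical Dynamics of Volume Preserving Homeomorphisms, Cambridge Tracts in Math.\ 139, Cambridge Univ.\ Press, 2000.

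\bibitem{An1}
R.~D.~Anderson, {\em On topological infinite deficiency}, Michigan Math.\ J., 14 (1967) 365--383.

\bibitem{An2}
R.~D.~Anderson, {\em Strongly negligible sets in Fr\'echet manifolds}, Bull.\ Amer.\ Math.\ Soc., 75 (1969) 64--67.

\bibitem{AM}
R.~D.~Anderson and J.~D.~McCharen, {\em On extending homeomorphisms to Fr\'echet manifolds}, Proc.\ Amer.\ Math.\ Soc., 25 (1970) 283--289.

\bibitem{Ba}
H.~Bauer, Measure and Integration Theory, de Gruyter Studies in Math.\ 26, de Gruyter, Berlin, 2001.

\bibitem{Be}
R.~Berlanga, {\em Groups of measure-preserving homeomorphisms as deformation retracts}, J.~London Math.\ Soc.\ (2), 68 (2003) 241--254.

\bibitem{BP}
C.~Bessaga and A.~Pe{\l}czy\'nski, Selected Topics in Infinite-Dimensional Topology, PWN, Warszawa, 1975.

\bibitem{Br}
M.~Brown, {\em Some applications of an approximation theorem for inverse limits}, Proc.\ Amer.\ Math.\ Soc., 11 (1960) 478--483.

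\bibitem{Ce}
A.~V.~\v{C}ernavski\u{\i}, {\em Local contractibility of the group of homeomorphisms of a manifold}, Mat.\ Sb.\ (N.S.), 79 (121) (1969) 307--356.

\bibitem{EM}
D.~G.~Ebin and J.~Marsden, {\em Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann.\ of Math., 92 (1970) 102--163.

\bibitem{Fa}
A.~Fathi, {\em Structure of the group of homeomorphisms preserving a good measure on a compact manifold}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4), 13 (1980) 45--93.

\bibitem{Ge}
R.~Geoghegan, {\em On spaces of homeomorphisms, embeddings, and functions I}, Topology, 11 (1972) 159--177.

\bibitem{Ha}
O.~Hanner, {\em Some theorems on absolute neighborhood retracts}, Ark.\ Mat., 1 (1951) 389--408.

\bibitem{Kec}
A.~S.~Kechris, Classical Descriptive Set Theory, GTM 156, Springer-Verlag, New York, 1995.

\bibitem{Kee}
J.~Keesling, {\em Using flows to construct Hilbert space factors of function spaces}, Trans.\ Amer.\ Math.\ Soc., 161 (1971) 1--24.

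\bibitem{Kl}
V.~L.~Klee, {\em Some topological properties of convex sets}, Trans.\ Amer.\ Math.\ Soc., 78 (1955) 30--45.

\bibitem{LM}
R.~Luke and W.~K.~Mason, {\em The space of homeomorphisms on a compact two-manifold is an absolute neighborhood retract}, Trans.\ Amer.\ Math.\ Soc., 164 (1972) 275--285.

\bibitem{Mi}
E.~Michael, {\em Convex structures and continuous selections}, Canad.\ J.\ Math., 11 (1959) 556--575.

\bibitem{Mo}
J.~Moser, {\em On the volume elements on a manifold}, Trans.\ Amer.\ Math.\ Soc., 120 (1965) 286--294.

\bibitem{OU}
J.~C.~Oxtoby and S.~M.~Ulam, {\em Measure-preserving homeomorphisms and metrical transitivity}, Ann.\ of Math., 42 (1941) 874--920.

\bibitem{Sa}
K.~Sakai, {\em Stability for infinite-dimensional fibre bundles}, Tsukuba J.\ Math., 5 (1981) 85--99.

\bibitem{To}
H.~Toru\'nczyk, {\em Absolute retracts as factors of normed linear spaces}, Fund.\ Math., 86 (1974) 53--67.

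\bibitem{TW}
H.~Toru\'nczyk and J.~West, {\em Fibrations and bundles with Hilbert cube manifold fibers}, Mem.\ Amer.\ Math.\ Soc., 80 (1989), no.~406.

\bibitem{We}
J.~E.~West, {\em Open problems in infinite-dimensional topology}, in: Open Problems in Topology (J.~van Mill and G.~M.~Reed, eds.), North-Holland, Amsterdam, 1990, 523--597.

\bibitem{Wo}
R.~Y.~T.~Wong, {\em On homeomorphisms of infinite-dimensional bundles I}, Trans.\ Amer.\ Math.\ Soc., 191 (1974) 245--259.

\bibitem{Ya1}
T.~Yagasaki, {\em Groups of measure-preserving homeomorphisms of noncompact 2-manifolds}, arXiv:math/0507328.

\bibitem{Ya2}
T.~Yagasaki, {\em Measure-preserving homeomorphisms of noncompact manifolds and mass flow toward ends}, Fund.\ Math., 197 (2007) 271--287; arXiv:math/0512231.

\bibitem{Ya3}
T.~Yagasaki, {\em Weak extension theorem for measure-preserving homeomorphisms of noncompact manifolds}, J.~Math.\ Soc.\ Japan, 61 (2009) 687--721.

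\bibitem{Ya4}
T.~Yagasaki, {\em Groups of volume-preserving diffeomorphisms of noncompact manifolds and mass flow toward ends}, arXiv:0805.3552.

\end{thebibliography}

\end{document}
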